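# Modular Group Representations in Combinatorial Quantization by Completing the Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra, possibly non-semisimple. Faitg proved that two elements of the handle algebra $\mathcal L_{1,0}(H)$ define a projective representation of $\mathrm{SL}_2(\mathbb Z)$ on the symmetric linear forms on $H$, and that it is equivalent to the Lyubashenko–Majid representation. We give a short proof of both theorems. They follow from one identity with a one-line proof, which generalizes completing the square in a Gauss sum. We use neither the structure theory of $\mathcal L_{1,0}(H)$, nor the theory of integrals, nor any previously known modular relation.

## 1 Introduction

Let $\Sigma_{1,0}$ be the torus and let $H$ be a finite-dimensional factorizable Hopf algebra over $\mathbb C$ with ribbon element $v$. Combinatorial quantization, due to Alekseev–Grosse–Schomerus [AGS] and Buffenoir–Roche [BR], attaches to $\Sigma_{1,0}$ an algebra $\mathcal L_{1,0}(H)$. It is generated by the holonomies $A$, $B$ along the two standard loops $a$, $b$, and it acts on $H^*$ [Al]. In the semisimple case, Alekseev and Schomerus [AS] represented the Dehn twists $\tau_a$, $\tau_b$ by the elements $v_A^{-1}$, $v_B^{-1}$ obtained by evaluating $v^{-1}$ on these holonomies.

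Faitg removed the semisimplicity assumption. His main theorem [F1, Theorem 5.8] states that $v_A^{-1}$ and $v_B^{-1}$ define a projective representation of $\mathrm{SL}_2(\mathbb Z)$ on the space $\mathrm{SLF}(H)$ of symmetric linear forms, which descends to $\mathrm{PSL}_2(\mathbb Z)$ if the antipode is trivial on $\mathrm{SLF}(H)$. He also identified it with the representation of Lyubashenko and Majid [LM] on the center $\mathcal Z(H)$ [F1, Theorem 5.12]. For higher genus, see [F2, Mo].

Two routes to these results are available. The one in [F1] shows that $\mathcal L_{1,0}(H)$ is a matrix algebra, lifts the Dehn twists to automorphisms, and finds the elements implementing them. The relation $(\tau_a\tau_b)^6=1$ then takes several further computations in the Heisenberg double. The other route starts from the modular relations on $\mathcal Z(H)$, proved in [LM] and in purely algebraic form by Sommerhäuser and Zhu [SZ, Section 4]; see [LMSS, Section 3] and [CQW, Section 2.2] for later accounts. The algebraic proof uses the Frobenius property and the twisted cyclicity of an integral. One then transports the relations to $\mathrm{SLF}(H)$ by [F1, Lemmas 5.9–5.11], which requires the unimodularity of $H$ and a formula relating left and right integrals.

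The proof given here needs none of these results. Let $\mathcal D\colon\mathrm{SLF}(H)\to\mathcal Z(H)$ be the Drinfeld isomorphism and put $\varphi=\mathcal D^{-1}(v^{-1})$. We show that
$$
\varphi\,\chi(v^{-1}?)=\varphi\big(\mathcal D(\chi)\,?\big)\qquad\text{for all }\chi\in\mathrm{SLF}(H). \tag{1.1}
$$
Replacing $\chi$ by $\varphi\chi$ in (1.1) gives the braid relation. The same identity for the opposite braiding gives the other relation, and also the equivalence with [LM]. The integral is obtained along the way.

Several ingredients are borrowed. Lemma 2.1(1) is due to Drinfeld [Dr]. Lemma 2.2 gives Hopf-algebraic forms of the balancing equation and of the multiplicativity of the $S$-matrix, on which the classical semisimple argument rests [BK, Section 3.1], [EGNO, Sections 8.13–8.16]. The opposite braiding is used to invert the Fourier transform in [SZ, Section 4.4]. The formulas of Proposition 3.2 are those of [F1, Proposition 4.13], Lemma 4.3 reads [F1, Proposition 5.3] backwards, and the case $\chi=\varphi$ of (1.1) is [F1, Lemma 5.4]. Our contribution is to prove (1.1) directly, for every $\chi$ and both braidings, and to derive the theorems from it.

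The results proved below are thus:

- the projective representation of $\mathrm{SL}_2(\mathbb Z)$ on $\mathrm{SLF}(H)$, including the statement about $\mathrm{PSL}_2(\mathbb Z)$ (Theorem 4.4);
- its equivalence with the Lyubashenko–Majid representation (Theorem 4.5).

We take for granted only the standard identities of Section 2.1 and the presentations of Section 4.1. The other results of [F1], such as the structure of $\mathcal L_{1,0}(H)$ and the formulas for $\overline U_q(\mathfrak{sl}(2))$, are neither used nor reproved.

**Notations.** Summations are implicit: $\Delta(h)=h'\otimes h''$, $R=a_i\otimes b_i$ and $R'=b_i\otimes a_i$. Numerical subscripts indicate tensor legs, and "?" stands for a variable. The dual $H^*$ is an algebra with product $(\chi\psi)(x)=\chi(x')\psi(x'')$ and unit $\varepsilon$, and $S(\psi)=\psi\circ S$. The forms satisfying $\psi(xy)=\psi(yx)$ for all $x,y$ make up the subalgebra $\mathrm{SLF}(H)$. For $h\in H$ we define the *shift*
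$$\psi^h=\psi(h\,?).$$
Then $(\psi^h)^k=\psi^{hk}$. Shifts by central elements preserve $\mathrm{SLF}(H)$, and shifts by grouplike elements are algebra automorphisms of $H^*$.

## 2 Some basic facts

### 2.1 Ribbon Hopf algebras

We use the following identities, see [Ka, Chapter VIII and Section XIV.6]:
$$
R\,\Delta(h)=\Delta^{\mathrm{op}}(h)R,\qquad(\Delta\otimes\mathrm{id})(R)=R_{13}R_{23},\qquad(\mathrm{id}\otimes\Delta)(R)=R_{13}R_{12}, \tag{2.1}
$$
$$
R^{-1}=S(a_i)\otimes b_i=a_i\otimes S^{-1}(b_i),\qquad(S\otimes S)(R)=R, \tag{2.2}
$$
and the Yang–Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. They also hold for the opposite $R$-matrix $R'^{-1}$.

The ribbon element $v$ is central and invertible, with $S(v)=v$ and $\Delta(v)=(R'R)^{-1}(v\otimes v)$. The element $u=S(b_i)a_i$ has inverse $b_iS^2(a_i)$. The pivotal element $g=uv^{-1}$ is grouplike and satisfies $S^2(h)=ghg^{-1}$. Consequently $g\otimes g$ commutes with $R$, the antipode is an involutive automorphism of $\mathcal Z(H)$, and
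$$
b_i\,g\,a_i=u^{-1}g=v^{-1}. \tag{2.3}
$$

Put $X=RR'$, $\theta_+=v^{-1}$ and $\theta_-=v$. Replacing $R$ by $R'^{-1}$ replaces $X$ by $X^{-1}$, and we have
$$
\Delta^{\mathrm{op}}(\theta_\pm)=X^{\pm1}(\theta_\pm\otimes\theta_\pm). \tag{2.4}
$$

### 2.2 The Drinfeld map

Define $\mathcal D_\pm\colon H^*\to H$ by
$$
\mathcal D_\pm(\psi)=(\psi^g\otimes\mathrm{id})(X^{\pm1}),
$$
and write $\mathcal D=\mathcal D_+$. Factorizability of $H$ means that $\mathcal D$ is bijective.

**Lemma 2.1.**

1. *$\mathcal D$ restricts to an isomorphism of algebras $\mathrm{SLF}(H)\to\mathcal Z(H)$.*
2. *On $\mathrm{SLF}(H)$ we have $S\circ\mathcal D_-=\mathcal D$. Hence statement 1 also holds for $\mathcal D_-$.*

*Proof.* 1) Write $X=x_k\otimes y_k$. By (2.1), $X$ commutes with $\Delta^{\mathrm{op}}(H)$, so $x_k\otimes y_kh=h''x_kS(h''')\otimes h'y_k$. It follows that
$$
S(h')\,\mathcal D(\psi)\,h''=\psi\big(gh'x_kS(h'')\big)\,y_k=\mathcal D\Big(\psi\big(S^2(h')\,?\,S(h'')\big)\Big).
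$$
The center consists of the invariants of the adjoint action, and $\mathcal D$ is injective. Putting $l=S(h)$, we see that $\mathcal D(\psi)$ is central if and only if $\psi(S(l'')\,?\,l')=\varepsilon(l)\psi$ for all $l\in H$. A symmetric form clearly satisfies this condition. Conversely, the condition gives $\psi(xl)=\psi(S(l'')l'''xl')=\psi(lx)$.

Next, $(\Delta\otimes\mathrm{id})(X)=R_{13}X_{23}R_{31}$ by (2.1). Since $\mathcal D(\psi)$ is central for symmetric $\psi$, we get
$$
\mathcal D(\chi\psi)=(\chi^g\otimes\mathrm{id})\big(R\,(1\otimes\mathcal D(\psi))\,R'\big)=\mathcal D(\chi)\mathcal D(\psi).
$$

2) By (2.2), $X^{-1}=b_ja_i\otimes S(a_j)S^{-1}(b_i)$. For symmetric $\psi$ this gives
$$
S(\mathcal D_-(\psi))=\psi(gb_ja_i)\,b_iS^2(a_j)=\psi\big(ga_iS^2(b_j)\big)\,b_iS^2(a_j)=\psi(ga_ib_j)\,b_ia_j=\mathcal D(\psi).\qquad\square
$$

The algebra $H^*$ acts on $H$ on the left by
$$
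\chi\cdot h=\chi(gh'')\,h'.
$$
We compute this action on the ribbon element and on an arbitrary central element.

**Lemma 2.2.** *For either sign:*

1. *$\chi\cdot\theta_\pm=\theta_\pm\,\mathcal D_\pm(\chi^{\theta_\pm})$ for all $\chi\in H^*$. In particular, $\chi\mapsto\chi\cdot\theta_+$ is injective on $H^*$.*
2. *$\chi\cdot\mathcal D_\pm(\psi)=\mathcal D_\pm\big(\psi^{\mathcal D_\pm(\chi)}\big)$ for all $\chi,\psi\in\mathrm{SLF}(H)$.*

*Proof.* 1) Apply $\chi^g\otimes\mathrm{id}$ to (2.4).

2) By (2.1), $(\mathrm{id}\otimes\Delta)(X)=R_{13}X_{12}R_{31}$. Since $\psi$ and $\chi$ are symmetric and $g\otimes g$ commutes with $R$, the factor $R_{31}$ can be moved to the front:
$$
\begin{aligned}
\chi\cdot\mathcal D(\psi)&=(\psi^g\otimes\mathrm{id}\otimes\chi^g)(R_{13}X_{12}R_{31})=(\psi^g\otimes\mathrm{id}\otimes\chi^g)(X_{31}X_{12})\\
&=\psi\big(g\,\mathcal D(\chi)\,x_k\big)\,y_k=\mathcal D\big(\psi^{\mathcal D(\chi)}\big).
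\end{aligned}
$$
The last equality uses that $\mathcal D(\chi)$ is central. For the minus sign, replace $R$ by $R'^{-1}$. $\square$

## 3 The handle algebra $\mathcal L_{1,0}(H)$

This section serves only to compute the operators which occur in the main theorem.

### 3.1 Definition and representation on $H^*$

The algebra $\mathcal L_{1,0}(H)$ is generated by the coefficients $(\eta\otimes\mathrm{id})(U)$, $\eta\in H^*$, of two elements $U=A,B$ of $H\otimes\mathcal L_{1,0}(H)$. The defining relations are
$$
(\Delta\otimes\mathrm{id})(U)\,R_{21}=U_1R_{21}U_2\quad(U=A,B),\qquad R_{12}B_1R_{21}A_2\,R_{12}=A_2R_{12}B_1. \tag{3.1}
$$
Evaluating legs 1 and 2 on $H$-modules gives the matrix relations of [F1, Definitions 3.1 and 4.1]. For $z\in H$ and $U=A,B$, put
$$
z_U=(\chi^g\otimes\mathrm{id})(U),\qquad\text{where }\chi=\mathcal D^{-1}(z).
$$
These are the elements $z_A$, $z_B$ of [F1]. We write $v_U^{-1}$ for $(v^{-1})_U$. By Proposition 3.2 below, it acts on $\mathrm{SLF}(H)$ as the inverse of $v_U$.

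Let $H$ act on $H^*$ by $h\triangleright\psi=\psi(?\,h)$, and let $H^*$ act on itself by left multiplication. We give the tensor factor $\mathrm{End}(H^*)$ the label 0, so that an element of $H$ or $H^*$ placed in leg 0 stands for the corresponding operator. Let $T=e_k\otimes e^k\in H\otimes\mathrm{End}(H^*)$, where $(e_k)$ and $(e^k)$ are dual bases of $H$ and $H^*$. The definitions give $(\Delta\otimes\mathrm{id})(T)=T_1T_2$ and $h_0T_1=T_1h'_1h''_0$. By (2.1), the latter implies
$$
R_{20}T_1=T_1R_{20}R_{21},\qquad R_{02}T_1=T_1R_{12}R_{02}, \tag{3.2}
$$
and the same relations with 1 and 2 exchanged.

The following representation is Alekseev's [Al], and it is the one used in [F1, Section 4.3]. We verify it for completeness.

**Proposition 3.1.** *The assignment $A\mapsto R_{10}R_{01}$, $B\mapsto R_{10}T_1R_{01}$ defines a representation $\triangleright$ of $\mathcal L_{1,0}(H)$ on $H^*$.*

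*Proof.* Denote the images by $A$ and $B$ again. The Yang–Baxter equation and (3.2) give
$$
\begin{aligned}
A_1R_{21}A_2&=R_{10}R_{20}R_{21}R_{01}R_{02}=R_{10}R_{20}R_{02}R_{01}\,R_{21},\\
B_1R_{21}B_2&=R_{10}T_1R_{20}R_{21}R_{01}T_2R_{02}=R_{10}R_{20}T_1T_2R_{21}R_{01}R_{02}=R_{10}R_{20}T_1T_2R_{02}R_{01}\,R_{21},\\
R_{12}B_1R_{21}A_2&=R_{12}R_{10}T_1R_{20}R_{21}R_{01}R_{02}=R_{12}R_{10}R_{20}T_1R_{01}R_{02}=R_{20}R_{10}R_{12}T_1R_{01}R_{02},\\
A_2R_{12}B_1&=R_{20}R_{10}R_{12}R_{02}T_1R_{01}=R_{20}R_{10}R_{12}T_1R_{12}R_{02}R_{01}=R_{20}R_{10}R_{12}T_1R_{01}R_{02}\,R_{12}.
\end{aligned}
$$
By (2.1), the first two lines are the first relation in (3.1). The last two lines give the second relation. $\square$

### 3.2 Action of $z_A$ and $z_B$ on $\mathrm{SLF}(H)$

**Proposition 3.2.** *Let $z\in\mathcal Z(H)$, $\chi=\mathcal D^{-1}(z)$ and $\psi\in\mathrm{SLF}(H)$. Then*
$$
z_A\triangleright\psi=\psi^z,\qquad z_B\triangleright\psi=(\chi\,\psi^v)^{v^{-1}}.
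$$
*In particular, $z_A$ and $z_B$ preserve $\mathrm{SLF}(H)$.*

*Proof.* The element $z_A$ acts as $\mathcal D(\chi)=z$, which gives the first formula. For the second, the symmetry of $\chi$ gives
$$
(z_B\triangleright\psi)(x)=\chi(ga_ix'b_i'b_j)\,\psi(x''b_i''a_j)=(\chi\otimes\psi)\big(\Delta(x)\,\Delta(b_i)R'(ga_i\otimes1)\big).
$$
By (2.1) and (2.3),
$$
\Delta(b_i)R'(ga_i\otimes1)=R'\,(b_i''ga_i\otimes b_i')=R'\,(b_kga_k\otimes1)\,R=\Delta(v^{-1})(1\otimes v).
$$
Hence $(z_B\triangleright\psi)(x)=(\chi\psi^v)(v^{-1}x)$. $\square$

As in [F1], we denote by $\rho_{\mathrm{SLF}}(z_A)$ and $\rho_{\mathrm{SLF}}(z_B)$ the restrictions of these operators to $\mathrm{SLF}(H)$.

## 4 Projective representation of $\mathrm{SL}_2(\mathbb Z)$

### 4.1 Mapping class group of the torus

The mapping class group of $\Sigma_{1,0}$ has the presentation [FM]
$$
\mathrm{SL}_2(\mathbb Z)=\big\langle\tau_a,\tau_b\ \big|\ \tau_a\tau_b\tau_a=\tau_b\tau_a\tau_b,\ (\tau_a\tau_b)^6=1\big\rangle.
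$$
Adding the relation $(\tau_a\tau_b)^3=1$ gives $\mathrm{PSL}_2(\mathbb Z)$. The usual generators are $s=(\tau_a\tau_b\tau_a)^{-1}$ and $t=\tau_a$.

Put $\varphi_\pm=\mathcal D^{-1}(\theta_\pm)$. By Lemma 2.1 and $S(v)=v$, these forms are symmetric and inverse to each other, and $\mathcal D_-(\varphi_\pm)=\theta_\pm$ as well. Define invertible operators $\mathsf a$, $\mathsf m$ on $\mathrm{SLF}(H)$ by
$$
\mathsf a^{\pm1}(\psi)=\psi^{\theta_\pm},\qquad\mathsf m^{\pm1}(\psi)=\varphi_\pm\psi.
$$
Proposition 3.2 says that
$$
\rho_{\mathrm{SLF}}(v_A^{-1})=\mathsf a,\qquad\rho_{\mathrm{SLF}}(v_B^{-1})=\mathsf a\mathsf m\mathsf a^{-1}. \tag{4.1}
$$
This pair is conjugate by $\mathsf a$ to the pair $(\mathsf a,\mathsf m)$. It therefore suffices to check the relations for $\mathsf a$ and $\mathsf m$.

### 4.2 Completing the square

**Proposition 4.1.** *For either sign and all $\chi\in\mathrm{SLF}(H)$,*
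$$
\mathsf m^{\pm1}\mathsf a^{\pm1}(\chi)=\varphi_\pm\,\chi^{\theta_\pm}=\varphi_\pm^{\mathcal D_\pm(\chi)}.
$$

*Proof.* By Lemma 2.1 and the two parts of Lemma 2.2,
$$
\mathcal D_\pm(\varphi_\pm\chi^{\theta_\pm})=\theta_\pm\mathcal D_\pm(\chi^{\theta_\pm})=\chi\cdot\theta_\pm=\chi\cdot\mathcal D_\pm(\varphi_\pm)=\mathcal D_\pm\big(\varphi_\pm^{\mathcal D_\pm(\chi)}\big),
$$
and $\mathcal D_\pm$ is injective on $\mathrm{SLF}(H)$. $\square$

Put $\mathsf w=\mathsf{ama}$ and $\lambda_\pm=\varphi_\pm^{\theta_\pm}$. Applying $\mathsf a^{\pm1}$ to the proposition, we get
$$
\mathsf w^{\pm1}(\chi)=\lambda_\pm^{\mathcal D_\pm(\chi)}. \tag{4.2}
$$

**Corollary 4.2.** *We have $\mathsf{mam}=\mathsf{ama}$.*

*Proof.* Apply Proposition 4.1 to $\varphi_+\chi$:
$$
\mathsf{mam}(\chi)=\varphi_+^{\mathcal D(\varphi_+\chi)}=\varphi_+^{\theta_+\mathcal D(\chi)}=\lambda_+^{\mathcal D(\chi)}=\mathsf w(\chi).\qquad\square
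$$

To compare $\mathsf w$ with $\mathsf w^{-1}$, it remains to compare $\lambda_+$ with $\lambda_-$. A *left integral* is a non-zero form $\mu$ such that $\mu(h'')h'=\mu(h)1$ for all $h\in H$. Equivalently, $\eta\mu=\eta(1)\mu$ for all $\eta\in H^*$.

**Lemma 4.3.** *The form $\mu=\lambda_-^g$ is a left integral, and every left integral is a multiple of it. Moreover, $\mu(v)\ne0$ and $\lambda_-=\mu(v)\lambda_+$.*

*Proof.* By Lemma 2.2(1), $\lambda_-\cdot\theta_+=\theta_+\mathcal D(\varphi_-)=1$. In particular $\lambda_-\neq0$. For every $\chi\in H^*$,
$$
(\chi\lambda_-)\cdot\theta_+=\chi\cdot1=\chi(g)\,\lambda_-\cdot\theta_+,
$$
so $\chi\lambda_-=\chi(g)\lambda_-$ by the injectivity in Lemma 2.2(1). Shifting by $g$ gives $\chi^g\mu=\chi^g(1)\mu$, so $\mu$ is a left integral. If $\nu$ is another one, then $\nu^{g^{-1}}\cdot\theta_+=\nu(\theta_+)1$, and injectivity gives $\nu=\nu(\theta_+)\mu$.

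Since $\mu$ is a left integral, $\lambda_-\cdot\theta_-=\mu(v)1$. By Lemma 2.2(1) with the minus sign, this means
$$
\mathcal D_-(\lambda_-^{\theta_-})=\mu(v)\theta_+=\mu(v)\mathcal D_-(\varphi_+).
$$
Thus $\lambda_-^{\theta_-}=\mu(v)\varphi_+$. Shifting by $\theta_+$ gives $\lambda_-=\mu(v)\lambda_+$, and $\mu(v)\neq0$ because $\lambda_-\neq0$. $\square$

### 4.3 Projective representation of $\mathrm{SL}_2(\mathbb Z)$ on $\mathrm{SLF}(H)$

**Theorem 4.4** ([F1, Theorem 5.8]). *Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra. Then*
$$
\tau_a\mapsto\rho_{\mathrm{SLF}}(v_A^{-1}),\qquad\tau_b\mapsto\rho_{\mathrm{SLF}}(v_B^{-1})
$$
*is a projective representation $\pi_{\mathrm{SLF}}$ of $\mathrm{SL}_2(\mathbb Z)$ on $\mathrm{SLF}(H)$. If $S(\psi)=\psi$ for all $\psi\in\mathrm{SLF}(H)$, it factors through $\mathrm{PSL}_2(\mathbb Z)$.*

*Proof.* The braid relation is Corollary 4.2, and it implies $(\mathsf{am})^3=\mathsf w^2$. The operator $\sigma=\mathcal D^{-1}\circ S\circ\mathcal D$ is an involution of $\mathrm{SLF}(H)$, because $S$ is an involution of $\mathcal Z(H)$. By Lemma 2.1(2), $\mathcal D_-=\mathcal D\circ\sigma$ on $\mathrm{SLF}(H)$. Hence (4.2) and Lemma 4.3 give
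$$
\mathsf w^{-1}(\chi)=\mu(v)\,\lambda_+^{\mathcal D(\sigma(\chi))}=\mu(v)\,\mathsf w(\sigma(\chi)). \tag{4.3}
$$
Therefore $\mathsf w^{-2}=\mu(v)\sigma$ and $(\mathsf{am})^6=\mathsf w^4=\mu(v)^{-2}\,\mathrm{id}$. In view of (4.1), this proves the first claim.

Now assume that $S$ is the identity on $\mathrm{SLF}(H)$. For central $z$ we get
$$
\lambda_+^z=S(\lambda_+^z)=S(\lambda_+)^{S(z)}=\lambda_+^{S(z)}.
$$
Taking $z=\mathcal D(\chi)$, we see that (4.3) becomes $\mathsf w^{-1}=\mu(v)\mathsf w$. So $(\mathsf{am})^3=\mu(v)^{-1}\mathrm{id}$. $\square$

### 4.4 Equivalence with the Lyubashenko–Majid representation

In the conventions of [F1, Section 5.4], the operators of [LM] are
$$
\mathcal S(x)=(\mathrm{id}\otimes\mu)\big(R^{-1}(1\otimes x)R'^{-1}\big),\qquad\mathcal T(x)=v^{-1}x\qquad(x\in H),
$$
where $\mu$ is a left integral. We take the one of Lemma 4.3, since any other choice only rescales $\mathcal S$.

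**Theorem 4.5** ([F1, Theorem 5.12]). *The operators $\mathcal S$ and $\mathcal T$ preserve $\mathcal Z(H)$, and $s\mapsto\mathcal S$, $t\mapsto\mathcal T$ is a projective representation of $\mathrm{SL}_2(\mathbb Z)$ on $\mathcal Z(H)$. The map $f\colon z\mapsto\varphi_-^z$ is an equivalence from this representation to $\pi_{\mathrm{SLF}}$.*

*Proof.* Define $F\colon\mathcal Z(H)\to\mathrm{SLF}(H)$ by $F(z)=\lambda_-^z$. Formula (4.2) reads $F\mathcal D_-=\mathsf w^{-1}$, so $F$ is bijective. Since $R^{-1}R'^{-1}$ is the flip of $X^{-1}$, for central $z$ we have
$$
\mathcal S(z)=(\mu^z\otimes\mathrm{id})(X^{-1})=\mathcal D_-(F(z)).
$$
Thus $\mathcal S$ preserves $\mathcal Z(H)$, and $F\mathcal S=\mathsf w^{-1}F$ there. Clearly $\mathcal T$ preserves $\mathcal Z(H)$ and $F\mathcal T=\mathsf aF$. The bijection $f=\mathsf aF$ therefore satisfies
$$
f\mathcal S=\mathsf a\mathsf w^{-1}\mathsf a^{-1}f,\qquad f\mathcal T=\mathsf af.
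$$
By (4.1), $\mathsf a\mathsf w^{-1}\mathsf a^{-1}=\pi_{\mathrm{SLF}}(s)$ and $\mathsf a=\pi_{\mathrm{SLF}}(t)$. The remaining claims follow from Theorem 4.4. $\square$

## 5 The example of a finite abelian group

This example explains the title. Let $G$ be a finite abelian group with a bicharacter $r$ such that $\beta(x,y)=r(x,y)r(y,x)$ is non-degenerate, and put $q(x)=r(x,x)$. The algebra $H$ of functions on $G$ is a factorizable ribbon Hopf algebra with $R=r$, $v^{-1}=q$ and $g=1$.

The evaluations $\delta_x$ form a basis of $\mathrm{SLF}(H)=H^*$. They satisfy $\delta_x\delta_y=\delta_{x+y}$ and $\mathcal D(\delta_y)=\beta(y,?)$, and $\varphi_+$ is a multiple of the Gaussian $\sum_xq(x)^{-1}\delta_x$. For $\chi=\delta_y$, the coefficient of $\delta_x$ in (1.1) is the identity
$$
q(y)\,q(x-y)^{-1}=q(x)^{-1}\beta(x,y).
$$
This is the completion of the square by which one checks the relations of the Weil representation, see for instance [CQW, Section 2.1].
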